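\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Quotients of Abelian varieties via analytic continuation]{Finite quotients of Abelian varieties via analytic continuation}
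\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lu and Taji that a projective klt variety with numerically trivial canonical divisor and vanishing second orbifold Chern class is the quotient of an Abelian variety by a finite group acting freely in codimension one. We construct a flat K\"ahler metric on the smooth locus and show, by the Cauchy estimates, that the inverse of a Euclidean chart continues to an entire map which uniformizes the variety. This second step works for arbitrary normal singularities. The proof does not use the minimal model program, maximally quasi-\'etale covers, extension theorems for differential forms, any case of the Lipman--Zariski conjecture, or Yau's theorem.
\end{abstract}

\maketitle

\section{Introduction}

We prove the numerical characterization of finite quotients of Abelian varieties by constructing the uniformizing map directly from the smooth locus. The singularities are not analysed beforehand: that they are quotient singularities is part of the conclusion. Our model is the following consequence of Bieberbach's theorem \cite{Bie11}.

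\begin{quote}
\emph{A compact complex manifold with a flat K\"ahler metric is the quotient of a complex torus by a finite group acting freely.}
\end{quote}

The classical proof starts from the completeness of the metric, which fails on the smooth locus $X_{\reg}$ of a singular variety. The maximum principle turns out to be an adequate substitute (see Section~\ref{sec:unif}).

\begin{thm}\label{thm:unif}
Let $X$ be a normal complex projective variety. If $X_{\reg}$ carries a flat K\"ahler metric, then $X$ is the quotient of an Abelian variety by a finite group acting freely in codimension one.
\end{thm}

Our goal is the theorem below, which is \cite[Thm.~1.2]{LT18}. Recall that a normal variety $X$ is \emph{klt} if $K_X$ is $\bQ$-Cartier and, on a log resolution $\nu\colon\widetilde X\to X$ with exceptional divisors $E_i$, one has $K_{\widetilde X}=\nu^*K_X+\sum a_iE_i$ with all $a_i>-1$. We write $\sT_X$ for the tangent sheaf. The orbifold Chern classes, or $\bQ$-Chern classes, $\widehat c_i$ are reviewed in Section~\ref{ss:chern}.

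\begin{thm}[Lu--Taji]\label{thm:main}
For a normal complex projective variety $X$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item $X$ is the quotient of an Abelian variety by a finite group acting freely in codimension one.
\item $X$ is klt, $K_X\equiv0$, and $\widehat c_2(\sT_X)\cdot H_1\cdots H_{n-2}=0$ for some ample divisors $H_1,\dots,H_{n-2}$.
\end{enumerate}
\end{thm}

For smooth $X$ this follows from Yau's theorem \cite{Yau78}. Shepherd-Barron and Wilson \cite{SBW94} treated canonical threefolds, and Greb, Kebekus and Peternell \cite{GKP16a} treated klt varieties that are smooth in codimension two. The shortest proof of the general case known to us has five steps.
\begin{enumerate}
\item[(a)] $\sT_X$ is polystable. This comes from the extension theorem for differential forms \cite{GKKP11,GKP16b} or from singular Ricci-flat metrics \cite{Gue16}.
\item[(b)] $\sT_X$ is therefore flat on $X_{\reg}$ \cite[Thm.~1.1]{LT18}.
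\item[(c)] It becomes locally free on a maximally quasi-\'etale cover \cite{GKP16a}, whose existence rests on \cite{Xu14} and thereby on the minimal model program.
\item[(d)] That cover is smooth, by the klt case of the Lipman--Zariski conjecture \cite{GKKP11}.
\item[(e)] Yau's theorem and Bieberbach's theorem apply to the cover.
\end{enumerate}
The second proof in \cite{LT18} replaces (a) and (b) by semistability and Simpson's correspondence. The later extensions to K\"ahler varieties follow the same pattern \cite{GP26,ZZZ26} or use the singular Beauville--Bogomolov decomposition \cite{CGG24}. Steps (c) and (d) also underlie the known klt case of Theorem~\ref{thm:unif}; see \cite[Cor.~1.16]{GKP16a} and \cite[Cor.~1.3]{Iwa26}.

Here the elementary proof of Theorem~\ref{thm:unif} replaces (c), (d) and (e). We apply (b) to the Jordan--H\"older factors of $\sT_X$, so that in place of (a) we only have to split off quotients already known to be flat. This is done by the next statement.

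\begin{thm}\label{thm:split}
Let $X$ be a projective klt variety with $K_X\equiv0$, and let $Q$ be a unitary flat bundle on $X_{\reg}$. For every nonzero holomorphic bundle map $\alpha\colon\sT_{X_{\reg}}\to Q$ there is a holomorphic bundle map $v\colon Q\to\sT_{X_{\reg}}$ with $\tr(\alpha\circ v)\neq0$.
\end{thm}

We also prove (b) in full, with two shortcuts. A smooth finite cover of an orbifold surface replaces the equivariant resolution and the perturbed polarization of \cite{LT18}. A comparison of two hypersurfaces replaces the boundedness of the family of flat sheaves.

Beyond textbook material, the proof uses Miyaoka's generic semipositivity, Langer's restriction theorem, Donaldson's theorem on smooth surfaces, the Lefschetz theorem for $\pi_1$, Deligne's algebraization of flat bundles, and a Bertini-type construction of Kresch and Vistoli. Each is stated where it is needed. No result of \cite{LT18} or \cite{GKP16a} is used.

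\begin{rem}[Sources of the ideas]
The continuation argument of Section~\ref{sec:unif} adapts the lemma of Cartan and Thullen \cite{CT32}. For a related use of envelopes of holomorphy, on Stein manifolds, see \cite{GZ21}. The reduction to surfaces in Section~\ref{sec:flat} goes back to Mehta and Ramanathan \cite{MR84} and is common to \cite{SBW94,GKP16a,LT18}. Smooth finite covers are used in \cite{CMZ26} to obtain the Bogomolov inequality on stacks. Splitting the tangent sheaf by Hodge duality is classical; see \cite[Sect.~6]{GKP16b} for canonical singularities. Our $L^2$ version is modelled on the proof of the hard Lefschetz theorem in \cite{DPS01}.
\end{rem}

\section{Preliminaries on flat bundles and $\bQ$-Chern classes}\label{sec:prelim}

We first fix conventions. We then prove a maximum principle on the smooth locus, and explain how to compute $\bQ$-Chern numbers on smooth surfaces. Throughout, $X$ is a normal complex projective variety of dimension $n\ge1$.

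\subsection{Reflexive sheaves and flat bundles}\label{ss:conv}

A Zariski-open subset is \emph{big} if its complement has codimension at least two. Holomorphic sections of a reflexive sheaf over a big open set extend to $X$, and are then algebraic by GAGA. We call this the \emph{Hartogs property}. We write $p^{[*]}\sE:=(p^*\sE)^{**}$. A \emph{polarization} is a tuple $(H_1,\dots,H_{n-1})$ of ample divisors, and stability refers to the slope $c_1(\sE)\cdot H_1\cdots H_{n-1}/\rank\sE$.

\emph{Flat} always means unitary flat. Thus a flat bundle is a Hermitian holomorphic bundle with zero curvature, or equivalently the bundle defined by a unitary representation of the fundamental group. A big open set $U\subset X_{\reg}$ has the same fundamental group as $X_{\reg}$. So a flat bundle on $U$ extends to $X_{\reg}$, and a reflexive sheaf which is flat on $U$ is locally free and flat on $X_{\reg}$.

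If $n\ge2$, a general member $D$ of a very ample linear system is normal and irreducible, satisfies $D_{\reg}=D\cap X_{\reg}$, and is klt if $X$ is \cite[Lem.~5.17]{KM98}. A given reflexive sheaf has reflexive restriction to a general $D$; see \cite[Sect.~1.1]{HL10}.

\subsection{A maximum principle}

We abbreviate ``continuous and plurisubharmonic'' to \emph{psh}.

\begin{lem}\label{lem:max}
Let $U\subset X_{\reg}$ be big. There are finitely many triples $(V,L,K)$, with $V\subset X$ affine and open, $L\subset V$, and $K\subset V\cap U$ compact, such that the sets $L$ cover $X$ and
\[
\sup_{L\cap U}u\le\max_Ku\qquad\text{for every psh function $u$ on $V\cap U$.}
\]
\end{lem}

\begin{proof}
Given $x_0\in X$, choose an affine neighbourhood $V$ and a finite surjection $\pi\colon V\to\bC^n$ with $\pi(x_0)=0$. The algebraic set $Z:=\pi(V\setminus U)$ has codimension at least two. Choose $w_0\neq0$ such that the circle $\{tw_0:|t|=1\}$ misses $Z$. For small open balls $B\ni0$ and $W\ni w_0$, the compact set
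\[
K_0:=\{y+tw: y\in\overline B,\ w\in\overline W,\ |t|=1\}
\]
also misses $Z$. Put $L:=\pi^{-1}(B)$ and $K:=\pi^{-1}(K_0)$.

Let $x\in L$ with $y:=\pi(x)\notin Z$. The lines joining $y$ to $Z$ sweep out a set of dimension at most $n-1$, so some line $\ell=\{y+tw:t\in\bC\}$ with $w\in W$ misses $Z$. Then $\pi^{-1}(\ell)$ is a curve in $V\cap U$, finite over $\ell$. The maximum principle on the part $|t|\le1$ of its normalization gives $u(x)\le\max_Ku$. Such points $x$ are dense in $L\cap U$, so the inequality follows by continuity. Since $X$ is compact, finitely many of the open sets $L$ cover it.
\end{proof}

\begin{cor}\label{cor:parallel}
On a big open set $U\subset X_{\reg}$, psh functions are constant, and holomorphic maps between flat bundles are parallel.
\end{cor}

\begin{proof}
A psh function attains its supremum on the union of the sets $K$, and $U$ is connected. For the second claim, let $s$ be a holomorphic section of a flat bundle, with components $s_j$ in a parallel unitary frame. Then $|s|^2$ is psh, hence constant, and $0=i\partial\dbar|s|^2=i\sum ds_j\wedge d\bar s_j$.
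\end{proof}

\subsection{$\bQ$-Chern classes and smooth covers}\label{ss:chern}

Let $X$ be klt with $n\geq2$, and let $\sE$ be reflexive. Let $S$ be the surface cut out by general members of very ample systems $|m_iH_i|$, $1\le i\le n-2$. It is klt, so it has quotient singularities \cite[Prop.~4.18]{KM98}. The reflexive pull-backs of $\sE|_S$ to the local uniformizing charts are locally free, and they form an orbifold bundle. The number $\widehat c_2(\sE)\cdot H_1\cdots H_{n-2}$ is the integral over $S$ of the second Chern form of this bundle, divided by $m_1\cdots m_{n-2}$. It is independent of the choices. The same applies to $\widehat c_1^{\,2}$ and to $\widehat{\ch}_2=\frac12\widehat c_1^{\,2}-\widehat c_2$.

The orbifold $S$ is a smooth separated Deligne--Mumford stack with projective coarse space. It is a quotient stack, namely the quotient of its frame bundle by $\mathrm{GL}_2$. By \cite[Thm.~2.1]{KV04}, every such stack has a finite flat cover by a smooth scheme. Taking a connected component, we obtain the following.

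\begin{thm}[Kresch--Vistoli]\label{thm:KV}
There are a smooth projective surface $Y$ and a finite surjection $p\colon Y\to S$ which locally factors through the uniformizing charts of $S$.
\end{thm}

We also write $p$ for the map $Y\to X$. The orbifold bundle above pulls back to $p^{[*]}\sE$, and its Chern forms pull back accordingly. Hence
\begin{equation}\label{eq:chern}
\ch_2(p^{[*]}\sE)=\deg(Y/S)\,m_1\cdots m_{n-2}\;\widehat{\ch}_2(\sE)\cdot H_1\cdots H_{n-2}.
\end{equation}

\begin{lem}\label{lem:closed}
If $X$ is klt, every holomorphic $1$-form $\alpha$ on $X_{\reg}$ with values in a flat bundle $Q$ is closed.
\end{lem}

\begin{proof}
We may assume $n\ge2$. Take $p\colon Y\to S$ as above. The complement of $p^{-1}(X_{\reg})$ is finite, so $p^*Q$ and $p^*\alpha$ extend to $Y$. Let $\beta_j$ be the components of $p^*\alpha$ in a parallel unitary frame. The form
\[
\textstyle\sum d\beta_j\wedge d\bar\beta_j=d\bigl(\sum\beta_j\wedge d\bar\beta_j\bigr)
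\]
is globally defined, non-negative and exact on $Y$, so it vanishes. Thus $d\alpha$ restricts to zero on $S_{\reg}$. The tangent planes of general surfaces $S$ are dense among all tangent $2$-planes of $X_{\reg}$, so $d\alpha=0$.
\end{proof}

\section{Flat K\"ahler metrics on the smooth locus}\label{sec:unif}

In this section $M:=X_{\reg}$ carries a flat K\"ahler metric $g$. So $M$ has holomorphic charts in which $g$ is Euclidean, with transition maps in $\mathrm E:=\bC^n\rtimes\mathrm U(n)$.

Let $\Omega\subset\bC^n$ be a domain. We call a holomorphic map $\varphi\colon\Omega\to X$ \emph{isometric} if $\varphi^{-1}(M)$ is nonempty and $\varphi^*g$ is the Euclidean metric there. The set $\varphi^{-1}(M)$ is the complement of a proper analytic subset, so it is dense and connected. Since $g$ is real-analytic, a holomorphic extension of an isometric map to a larger domain is therefore isometric.

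\subsection{Continuation of isometric maps}

\begin{lem}\label{lem:radius}
There is an $r>0$ such that every isometric germ $(\bC^n,0)\to(M,x)$, for every $x\in M$, extends to a holomorphic map $B(0,r)\to X$.
\end{lem}

\begin{proof}
It suffices to treat $x\in L\cap M$, for one of the triples $(V,L,K)$ given by Lemma~\ref{lem:max} with $U=M$. Embed $V$ as a closed subvariety of $\bC^N$, and let $f$ be any of the coordinate functions. For $x\in V\cap M$ choose an isometric germ $e_x\colon(\bC^n,0)\to(M,x)$. Expand $f\circ e_x=\sum_kP_{k,x}$ into homogeneous polynomials, and put
\[
u_k(x):=\max_{|w|=1}|P_{k,x}(w)|.
\]
This is well defined because $e_x$ is unique up to $\mathrm U(n)$. In a Euclidean chart we may take $e_z(w)=z+w$, and then $P_{k,z}(w)=\sum_{|I|=k}\partial^If(z)\,w^I/I!$ is holomorphic in $z$. Hence $u_k$ is psh on $V\cap M$.

As $K$ is compact, there are $r,C>0$ such that, for all $x\in K$, the germ $e_x$ extends to a map $B(0,r)\to V\cap M$ with $|f\circ e_x|\le C$ for each $f$. The Cauchy estimates give
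\[
u_k\le Cr^{-k}
\]
on $K$, and Lemma~\ref{lem:max} gives the same bound on $L\cap M$. So for $x\in L\cap M$ the series $\sum_kP_{k,x}$ converges locally uniformly on $B(0,r)$. This extends $e_x$ to a holomorphic map $B(0,r)\to\bC^N$, which takes values in $V$ by the identity theorem.
\end{proof}

\begin{prop}\label{prop:entire}
Every isometric germ $(\bC^n,0)\to M$ extends to an isometric map $\bC^n\to X$.
\end{prop}

\begin{proof}
Let $\varphi\colon B(0,R)\to X$ be isometric. For each $a$ in the dense subset $\varphi^{-1}(M)$, Lemma~\ref{lem:radius} extends the germ of $\varphi$ at $a$ to a map $\varphi_a\colon B(a,r)\to X$. It agrees with $\varphi$ on the convex set $B(a,r)\cap B(0,R)$. If $B(a,r)$ meets $B(b,r)$, the intersection is convex and contains the point $(a+b)/2$ of $B(0,R)$, so $\varphi_a=\varphi_b$ there. Thus $\varphi$ extends to $B(0,R+r)$, and we iterate.
\end{proof}

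\subsection{Proof of Theorem~\ref{thm:unif}}

If $\varphi,\varphi'\colon\bC^n\to X$ are isometric and $\varphi(a)=\varphi'(b)\in M$, then by the identity theorem
\begin{equation}\label{eq:deck}
\text{there is a unique $\gamma\in\mathrm E$ with $\gamma(a)=b$ and $\varphi=\varphi'\circ\gamma$.}
\end{equation}
So the open sets $\varphi(\bC^n)\cap M$ are pairwise equal or disjoint. They cover the connected set $M$ by Proposition~\ref{prop:entire}, so each of them equals $M$. Fix $\varphi$ with $\varphi(0)\in M$, and put
\[
\Gamma:=\{\gamma\in\mathrm E:\varphi\circ\gamma=\varphi\}.
\]
This group is discrete, because $\varphi$ is injective near $0$. By \eqref{eq:deck} it acts freely on $\varphi^{-1}(M)$, with quotient $M$.

We claim that $\Gamma$ is cocompact. The distance to the convex hull of the orbit $\Gamma\cdot0$ is a convex $\Gamma$-invariant function on $\bC^n$. It descends to a psh function on $M$, so it vanishes identically by Corollary~\ref{cor:parallel}. Hence the orbit lies in no real half-space. The Dirichlet domain
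\[
\{z:|z|\le|z-\gamma(0)|\text{ for all }\gamma\in\Gamma\}
\]
is closed and convex, contains $0$, and meets every orbit. If it were unbounded, it would contain a ray $\{tw:t\ge0\}$ with $w\ne0$. Letting $t\to\infty$ would give $\operatorname{Re}\langle w,\gamma(0)\rangle\le0$ for all $\gamma$, which we have just excluded. This proves the claim.

By Bieberbach's theorem \cite{Bie11}, the translations in a discrete cocompact group of Euclidean motions form a lattice of finite index. Let $\Lambda\subset\Gamma$ be this lattice, and put $A:=\bC^n/\Lambda$ and $G:=\Gamma/\Lambda$. Then $\varphi$ induces a $G$-invariant surjection $\psi\colon A\to X$.

Embed $X$ in a projective space. The pull-back of the Fubini--Study form is semipositive on $A$ and positive on $\psi^{-1}(M)$. Its average under translations is a positive form in the same class. So $\psi^*\sO_X(1)$ is ample, $A$ is an Abelian variety, and $\psi$ is finite. The finite map $A/G\to X$ is bijective over $M$, so it is an isomorphism because $X$ is normal. Finally, $G$ acts freely on $\psi^{-1}(M)$, and this set is big because $\psi$ is finite. \qed

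\section{Flatness of polystable sheaves}\label{sec:flat}

This section contains step (b), that is, the main implication of \cite[Thm.~1.1]{LT18}.

\begin{prop}\label{prop:flat}
Let $X$ be klt of dimension $n\ge2$. Let $\sE$ be a reflexive sheaf that is polystable of slope zero for $(H_1,\dots,H_{n-1})$. If $\widehat{\ch}_2(\sE)\cdot H_1\cdots H_{n-2}\ge0$, then $\sE$ is locally free and flat on $X_{\reg}$.
\end{prop}

\subsection{Preparation for the proof}

We use the following results. In (i)--(iv), $X$ is any normal projective variety of dimension $n\ge2$, and $D$ is a general member of $|mH_1|$, where $m$ is any sufficiently large integer.

\begin{enumerate}
\item[(i)] \emph{Restriction.} If a reflexive sheaf is stable for $(H_1,\dots,H_{n-1})$, its restriction to $D$ is stable for $(H_2,\dots,H_{n-1})$. This is \cite[Thm.~5.2]{Lan04}, which allows nef polarizations, applied on a resolution of $X$. Exceptional divisors have degree zero and do not affect stability.
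\item[(ii)] \emph{Lefschetz.} The map $\pi_1(D_{\reg})\to\pi_1(X_{\reg})$ is surjective, and bijective if $n\ge3$ \cite[Part~II, Sect.~1.2]{GM88}.
\item[(iii)] \emph{Algebraization.} A flat bundle on $X_{\reg}$ is the analytification of an algebraic bundle \cite[Thm.~II.5.9]{Del70}. It therefore extends to a reflexive sheaf on $X$.
\item[(iv)] \emph{Enriques--Severi--Zariski.} If $\sH$ is reflexive, then $H^1(X,\sH(-D))=0$. For locally free sheaves this is \cite[Cor.~III.7.8]{Har77}. The general case follows by writing $\sH$ as the kernel of a map of locally free sheaves.
\item[(v)] \emph{Finite pull-back.} Reflexive pull-back by a finite surjection of normal projective surfaces preserves polystability, for the pulled-back polarization \cite[Lem.~3.2.3]{HL10}.
\item[(vi)] \emph{Donaldson.} A polystable bundle of slope zero on a smooth projective surface has a Hermite--Einstein metric \cite{Don87}. Its $\ch_2$ is a negative multiple of the squared $L^2$ norm of the curvature \cite[Sect.~IV.4]{Kob87}. So the bundle is flat if $\ch_2\ge0$.
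\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:flat}}

We argue by induction on $n$.

\smallskip
\emph{Surfaces.} Let $p\colon Y\to X$ be as in Theorem~\ref{thm:KV}. By \eqref{eq:chern}, (v) and (vi), the bundle $p^{[*]}\sE$ is flat. Let $q\colon Z\to X$ be the Galois closure of $p$, with $Z$ normal and group $G$. On the big open set $U:=Z_{\reg}\cap q^{-1}(X_{\reg})$, the bundle $q^*\sE$ inherits a flat metric $h$. By Corollary~\ref{cor:parallel}, applied to the identity map of $q^*\sE$, the metrics $\gamma^*h$ for $\gamma\in G$ all have the same connection. Replacing $h$ by their sum, we may assume that $h$ is $G$-invariant.

The stabilizer of a point $z\in U$ acts trivially on the fibre of $q^*\sE$ at $z$. A parallel section near $z$ is determined by its value at $z$, so it is invariant under the stabilizer. A parallel unitary frame near $z$ therefore descends to a holomorphic frame of $\sE$ near $q(z)$. As $h$ is $G$-invariant, these frames differ by locally constant unitary matrices. Thus $\sE$ is flat on the big open set $q(U)$, and hence on $X_{\reg}$.

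\smallskip
\emph{Higher dimensions.} Let $n\ge3$. By (i) and induction, $\sE|_{D_{\reg}}$ is flat for all $m\gg0$ and general $D\in|mH_1|$. Fix one such $D$. By (ii) and (iii) there is a reflexive sheaf $\sF$, flat on $X_{\reg}$, with $\sF|_{D_{\reg}}\cong\sE|_{D_{\reg}}$ holomorphically. Put $\sH:=\mathscr{H}om(\sE,\sF)$.

With $\sF$ now fixed, choose $m'\gg0$ and a general $D'\in|m'H_1|$, so that $H^1(X,\sH(-D'))=0$ and $\sH|_{D'}$ is reflexive. As before, $\sE|_{D'_{\reg}}$ is the restriction of a flat bundle $F'$ on $X_{\reg}$. On the smooth locus of the normal projective variety $W:=D\cap D'$, both $\sF$ and $F'$ are holomorphically isomorphic to $\sE$. By Corollary~\ref{cor:parallel}, their monodromy representations are isomorphic on $\pi_1(W_{\reg})$. This group surjects onto $\pi_1(X_{\reg})$, by (ii) applied twice. Hence $F'\cong\sF|_{X_{\reg}}$.

We thus have an isomorphism $\sE|_{D'_{\reg}}\to\sF|_{D'_{\reg}}$. By the Hartogs property it is a section of $\sH|_{D'}$, and by the choice of $D'$ it lifts to a morphism $\phi\colon\sE\to\sF$. If $\det\phi$ vanished along a divisor, that divisor would meet the ample divisor $D'$ in dimension at least $n-2$. It would then meet $D'_{\reg}$, where $\phi$ is invertible. So $\phi$ is an isomorphism in codimension one, and hence everywhere by reflexivity. \qed

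\section{Flat quotients of the tangent sheaf}\label{sec:tangent}

For curves, Theorem~\ref{thm:main} is immediate, and Theorem~\ref{thm:split} follows from Corollary~\ref{cor:parallel} by taking for $v$ the adjoint of $\alpha$. So we assume $n\ge2$, and again write $M:=X_{\reg}$.

\subsection{Two consequences of the klt condition}

The first lemma is also in \cite{LT18}. We follow the same cyclic cover argument, with a twist by a line bundle in place of the abundance theorem.

\begin{lem}\label{lem:ss}
If $X$ is klt and $K_X\equiv0$, then $\sT_X$ is semistable of slope zero for every polarization.
\end{lem}

\begin{proof}
Some multiple of a numerically trivial line bundle lies in the divisible group $\Pic^0(X)$. So there is a Cartier divisor $L\equiv0$ such that the Weil divisor class $K_X-L$ is torsion. The associated cyclic cover $f\colon Z\to X$ is \'etale over $M$, and $K_Z=f^*K_X\sim f^*L$ is Cartier. As $Z$ is klt \cite[Prop.~5.20]{KM98}, its discrepancies are integers greater than $-1$. The canonical divisor of a resolution is therefore numerically equivalent to an effective divisor, and $Z$ is not uniruled.

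Miyaoka's theorem \cite{Miy87} says that on a normal projective variety which is not uniruled, no subsheaf of the tangent sheaf has positive slope, for any polarization. Since $\sT_Z=f^{[*]}\sT_X$, the same holds on $X$.
\end{proof}

\begin{lem}\label{lem:vol}
If $X$ is klt and $K_X\equiv0$, then $K_M$ has a flat metric whose volume form $\mu$ has finite mass. Here $\mu:=i^{n^2}\sigma\wedge\bar\sigma$, where $\sigma$ is a local parallel section of $K_M$ of norm one.
\end{lem}

\begin{proof}
Let $\nu\colon\widetilde X\to X$ be a log resolution that is an isomorphism over $M$, and let $mK_X$ be Cartier. The numerically trivial line bundle $\nu^*\sO_X(mK_X)$ has a flat metric by the $\partial\dbar$-lemma. Take its $m$-th root over $M$. In local coordinates on $\widetilde X$ with $E_i=\{z_i=0\}$, the form $\mu$ is a smooth volume form times $\prod|z_i|^{2a_i}$. This is integrable because $a_i>-1$.
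\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

We use standard $L^2$ Hodge theory for a flat bundle on a complete K\"ahler manifold \cite[Ch.~VIII, \S\S3--4]{Dem12}. An $L^2$ form killed by the $\dbar$-Laplacian is $\dbar$-closed. A $\dbar$-closed $L^2$ form is the orthogonal sum of such a harmonic form and an $L^2$ limit of forms $\dbar u_k$ with $u_k$ smooth. By the K\"ahler identities, the Laplacian commutes with multiplication by the K\"ahler form.

Let $\alpha_j$ be the components of $\alpha$ in a local parallel unitary frame of $Q$. They are closed by Lemma~\ref{lem:closed}. In the dual frame, the $\bar\alpha_j$ are thus the components of a global $\dbar$-closed $(0,1)$-form $\bar\alpha$ with values in $Q^*$. The manifold $M$ is Zariski-open in a projective manifold, so it has a complete K\"ahler form $\omega_0$ \cite[Sect.~1]{Dem82}. Then
\[
\omega:=\omega_0+i\sum_j\alpha_j\wedge\bar\alpha_j
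\]
is again a complete K\"ahler form, and $|\bar\alpha|_\omega$ is bounded.

Take $\sigma$ and $\mu$ from Lemma~\ref{lem:vol}. The map $\beta\mapsto(\beta\wedge\sigma)\otimes\sigma^{-1}$ identifies $(0,q)$-forms with values in $Q^*$ and $(n,q)$-forms with values in the flat bundle $K_M^{-1}\otimes Q^*$. It commutes with $\dbar$, and the image of $\beta$ has squared $L^2$ norm $\int_M|\beta|^2_\omega\,\mu$. Since $\mu$ has finite mass, $\bar\alpha$ becomes a $\dbar$-closed $L^2$ form of type $(n,1)$. Let $\theta$ be its harmonic part.

\smallskip
\emph{The form $\theta$ is not zero.} Otherwise $\dbar u_k\to\bar\alpha$ locally in $L^2$, for smooth sections $u_k$ of $Q^*$. Embed $X$ in $\bP^N$. A general linear subspace of codimension $n-1$ misses the singular locus and cuts $M$ transversally in a compact curve. Let $(C_t)_{t\in B}$ be the curves cut out by the subspaces in a small ball $B$ around it in the Grassmannian. The total space of this family maps submersively to $M$, so the convergence persists there. Writing $u_{k,j}$ for the components of $u_k$, we get
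\[
\int_B\Bigl(\int_{C_t}i\sum_j\alpha_j\wedge\bar\alpha_j\Bigr)dt
=\lim_{k\to\infty}\int_B\Bigl(\int_{C_t}i\sum_j\alpha_j\wedge\dbar u_{k,j}\Bigr)dt=0,
\]
because $\sum\alpha_j\wedge\dbar u_{k,j}=-d(\sum u_{k,j}\alpha_j)$ on $C_t$. So $\alpha$ restricts to zero on every $C_t$. The tangent lines of these curves fill an open set of tangent directions of $M$. Hence $\alpha=0$, a contradiction.

\smallskip
\emph{Construction of $v$.} Multiplication by $\omega$ is an isometric isomorphism from $(n-1,0)$-forms to $(n,1)$-forms. Write $\theta=\omega\wedge\gamma$. Then $\gamma$ is $L^2$ and harmonic, hence holomorphic. Since $\Omega^{n-1}_M\otimes K_M^{-1}=\sT_M$, we have $\gamma=(\iota_v\sigma)\otimes\sigma^{-1}$ for a holomorphic section $v$ of $\sT_M\otimes Q^*$, with components $v_j$.

Contracting the identity $\omega\wedge\sigma=0$ with $v$ shows that $\theta$ corresponds to the $(0,1)$-form $-\iota_v\omega$. At a point where $\omega=i\sum dz_l\wedge d\bar z_l$, one reads off
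\[
\langle\iota_v\omega,\bar\alpha\rangle_\omega=i\sum_j\alpha_j(v_j)=i\tr(\alpha\circ v).
\]
As $\theta$ is the orthogonal projection of $\bar\alpha$, we conclude that
\[
0<\|\theta\|^2=\int_M\langle-\iota_v\omega,\bar\alpha\rangle_\omega\,\mu=-i\int_M\tr(\alpha\circ v)\,\mu.
\]
So $\tr(\alpha\circ v)\neq0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $X=A/G$, with $G$ acting freely in codimension one. Then $K_X$ is $\bQ$-Cartier and pulls back to $K_A=0$, so $K_X\equiv0$ and $X$ is klt \cite[Prop.~5.20]{KM98}. Averaging a translation-invariant K\"ahler metric over $G$ gives a flat orbifold metric on $\sT_X$. Hence $\widehat c_2(\sT_X)=0$.

Conversely, assume (2) and choose any ample divisor $H_{n-1}$. By Lemma~\ref{lem:ss} there is a Jordan--H\"older filtration
\[
0=\sT_0\subset\sT_1\subset\dots\subset\sT_k=\sT_X
\]
whose quotients are torsion-free and stable of slope zero for $(H_1,\dots,H_{n-1})$. Put $\sQ_i:=(\sT_i/\sT_{i-1})^{**}$ and $\sE:=\bigoplus\sQ_i$. Let $U\subset M$ be a big open set on which all $\sT_i/\sT_{i-1}$ are locally free.

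\smallskip
\emph{Step 1: the $\sQ_i$ are flat on $M$.} Take $p\colon Y\to S\subset X$ as in Section~\ref{ss:chern}, with $S$ general. The complement of $p^{-1}(U)$ is finite. Extend the pulled-back filtration from $p^{-1}(U)$ to a filtration of $p^{[*]}\sT_X$ by saturated subsheaves. Its quotients are subsheaves of finite colength $\ell_i\ge0$ in the bundles $p^{[*]}\sQ_i$. Therefore
\[
\ch_2(p^{[*]}\sE)=\ch_2(p^{[*]}\sT_X)+\sum\ell_i.
\]
The first term on the right vanishes, by (2) and \eqref{eq:chern}. So Proposition~\ref{prop:flat} applies, and $\sE$ is flat on $M$. The projections onto the summands are parallel by Corollary~\ref{cor:parallel}, so each $\sQ_i$ is flat on $M$.

\smallskip
\emph{Step 2: the filtration splits over $U$.} Suppose that we have a retraction $\rho_i\colon\sT_X\to\sT_i$ over $U$, starting with $\rho_k=\id$. Let $\alpha$ be its composite with $\sT_i\to\sQ_i$. It extends to $M$, and Theorem~\ref{thm:split} gives $v\colon\sQ_i|_M\to\sT_M$ with $\alpha\circ v\ne0$. By the Hartogs property, $\alpha\circ v$ is an endomorphism of the stable sheaf $\sQ_i$, hence a scalar. Rescale $v$ so that $\alpha\circ v=\id$. Then $\rho_i\circ v$ splits $\sT_i\to\sQ_i$, and $\rho_{i-1}:=\rho_i\circ(\id-v\circ\alpha)$ is a retraction onto $\sT_{i-1}$. By descending induction, $\sT_X|_U\cong\sE|_U$. Thus $\sT_M$ is flat.

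\smallskip
\emph{Step 3: the flat metric is K\"ahler.} Apply Lemma~\ref{lem:closed} to the identity of $\sT_M$, viewed as a $1$-form with values in a flat bundle. Its components in a parallel unitary frame form the dual coframe. They are closed, so locally they are the differentials of holomorphic coordinates, in which the metric is Euclidean. Hence $X_{\reg}$ carries a flat K\"ahler metric, and Theorem~\ref{thm:unif} gives (1). \qed

\begin{thebibliography}{GKKP11}

\bibitem[Bie11]{Bie11}
L. Bieberbach, \emph{\"Uber die Bewegungsgruppen der Euklidischen R\"aume}, Math. Ann. 70 (1911), 297--336.

\bibitem[CT32]{CT32}
H. Cartan, P. Thullen, \emph{Zur Theorie der Singularit\"aten der Funktionen mehrerer komplexen Ver\"anderlichen}, Math. Ann. 106 (1932), 617--647.

\bibitem[CMZ26]{CMZ26}
S. Casalaina-Martin, S. Zhjeqi, \emph{Movable curve classes and slope stability on Deligne--Mumford stacks}, arXiv:2605.26101.

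\bibitem[CGG24]{CGG24}
B. Claudon, P. Graf, H. Guenancia, \emph{Equality in the Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs}, arXiv:2305.04074.

\bibitem[Del70]{Del70}
P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[Dem82]{Dem82}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem[Dem12]{Dem12}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, 2012.

\bibitem[DPS01]{DPS01}
J.-P. Demailly, T. Peternell, M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001), 689--741.

\bibitem[Don87]{Don87}
S. K. Donaldson, \emph{Infinite determinants, stable bundles and curvature}, Duke Math. J. 54 (1987), 231--247.

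\bibitem[GZ21]{GZ21}
H. Gaussier, A. Zimmer, \emph{A metric analogue of Hartogs' theorem}, arXiv:2111.12029.

\bibitem[GM88]{GM88}
M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GKKP11]{GKKP11}
D. Greb, S. Kebekus, S. Kov\'acs, T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011), 87--169.

\bibitem[GKP16a]{GKP16a}
D. Greb, S. Kebekus, T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of Abelian varieties}, Duke Math. J. 165 (2016), 1965--2004.

\bibitem[GKP16b]{GKP16b}
D. Greb, S. Kebekus, T. Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. 70 (2016), 67--113.

\bibitem[Gue16]{Gue16}
H. Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016), 508--542.

\bibitem[GP26]{GP26}
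H. Guenancia, M. P\u{a}un, \emph{A complex analytic approach to orbifold Chern classes on singular varieties and its applications}, arXiv:2601.08627.

\bibitem[Har77]{Har77}
R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HL10]{HL10}
D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Iwa26]{Iwa26}
M. Iwai, \emph{A Kamishima--Bryant uniformization theorem for klt varieties with Bochner-flat K\"ahler metrics}, arXiv:2612.45758.

\bibitem[Kob87]{Kob87}
S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem[KM98]{KM98}
J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KV04]{KV04}
A. Kresch, A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192. Numbering as in arXiv:math/0301249.

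\bibitem[Lan04]{Lan04}
A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[LT18]{LT18}
S. Lu, B. Taji, \emph{A characterization of finite quotients of Abelian varieties}, Int. Math. Res. Not. (2018), 292--319; arXiv:1410.0063.

\bibitem[MR84]{MR84}
V. B. Mehta, A. Ramanathan, \emph{Restriction of stable sheaves and representations of the fundamental group}, Invent. Math. 77 (1984), 163--172.

\bibitem[Miy87]{Miy87}
Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 245--268.

\bibitem[SBW94]{SBW94}
N. I. Shepherd-Barron, P. M. H. Wilson, \emph{Singular threefolds with numerically trivial first and second Chern classes}, J. Algebraic Geom. 3 (1994), 265--281.

\bibitem[Xu14]{Xu14}
C. Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. 150 (2014), 409--414.

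\bibitem[Yau78]{Yau78}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem[ZZZ26]{ZZZ26}
C. Zhang, S. Zhang, X. Zhang, \emph{Non-abelian Hodge correspondence over singular K\"ahler spaces}, arXiv:2601.13071.

\end{thebibliography}
\end{document}
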